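# A short proof of completeness and the finite model property for dynamic Cantor derivative logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque and Montacute proved that the logics wK4C, K4C and GLC have the finite Kripke model property, and that they are the Cantor derivative logics of continuous maps on arbitrary, $T_D$ and scattered spaces, respectively. We give a short, self-contained proof. The finite model is a disjoint union of induced subframes of one infinite model, with one subframe for each time step. For wK4C and K4C the infinite model is the canonical model, and for GLC it is its unravelling. The proof also gives an exponential bound on the size of the finite models.

## 1. Introduction

### The logics

Formulas are built from variables using $\neg,\wedge,\Diamond$ and $\bigcirc$ ("next"). Put $\Box\psi=\neg\Diamond\neg\psi$ and $\boxdot\psi=\psi\wedge\Box\psi$. The *depth* of a formula is its nesting depth of $\bigcirc$. We start from the normal modal logics

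- $\mathbf{wK4}=\mathbf K+(\boxdot\psi\to\Box\Box\psi)$;
- $\mathbf{K4}=\mathbf K+(\Box\psi\to\Box\Box\psi)$;
- $\mathbf{GL}=\mathbf{K4}+(\Diamond\psi\to\Diamond(\psi\wedge\neg\Diamond\psi))$.

These three schemes are called w4, 4 and L (Löb's axiom). For a normal logic $\Lambda$, the logic $\Lambda\mathbf C$ has the schemes and rules of $\Lambda$, necessitation for $\bigcirc$, the schemes

$$\neg{\bigcirc}\psi\leftrightarrow{\bigcirc}\neg\psi,\qquad {\bigcirc}(\psi\wedge\chi)\leftrightarrow{\bigcirc}\psi\wedge{\bigcirc}\chi, \tag{Next}$$

and the continuity scheme

$${\bigcirc}\psi\wedge{\bigcirc}\Box\psi\to\Box{\bigcirc}\psi. \tag{C}$$

### Semantics

A *dynamic topological system* is a space with a continuous self-map $f$. We interpret $\bigcirc$ by $f^{-1}$, and $\Diamond$ by the Cantor derivative $d$, where $dA$ is the set of limit points of $A$. A space is $T_D$ if each point $x$ has an open neighbourhood $U$ with $U\setminus\{x\}$ open. It is *scattered* if each nonempty subspace has an isolated point.

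For a relation $R$ on a set $W$, write $x\le y$ if $xRy$ or $x=y$. Write $x<y$ if $x\le y$ and $y\not\le x$. A *frame* is a triple $(W,R,f)$ such that $\le$ is transitive and $f\colon W\to W$ preserves $\le$. These are the weakly transitive frames with a weakly monotonic map of [7].

A *model* is a frame with a valuation. Here $x\models\Diamond\psi$ iff $y\models\psi$ for some $y$ with $xRy$, and $x\models{\bigcirc}\psi$ iff $f(x)\models\psi$. We call a frame or model *transitive* or *irreflexive* if $R$ is, and *strict* if it is both.

**Theorem 1** (Fernández-Duque and Montacute [7, §§6–7]). *Each logic below is sound and complete for each class in its row.*

| Logic | Frames | Dynamic topological systems on |
|---|---|---|
| wK4C | finite frames | all spaces; finite spaces |
| K4C | finite transitive frames | $T_D$ spaces; Aleksandrov $T_D$ spaces |
| GLC | finite strict frames | scattered spaces; finite scattered spaces |

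### Previous work

The only proof of Theorem 1 known to me is that of [7]. It first builds an auxiliary accessibility relation on the canonical model, and shows by König's lemma that each point has finitely many successors. It then assembles finite tree-like models ("moments") into sequences ("stories"). Each new moment, together with the transition map into it, is built by recursion on the previous moment. The recursion produces only approximate morphisms into the canonical model. These are repaired by a quotient, which has a separate definition for GLC. The construction of stories and its verification take nine lemmas and propositions.

The later paper [9] reuses this machinery for a richer language, and [8] takes the GLC case as an input. Recent work on the related expanding products with GL also extracts its models through moments [4].

### What is new

The new contribution is the proof, which rests on two observations.

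1. **Use induced subframes.** If each time step is an induced subframe of one ambient model, the transition map is a restriction of the ambient map. It therefore needs no construction and is automatically monotone.
2. **For GLC, unravel before selecting.** The unravelled canonical model may have infinite ascending chains, but all its finite subframes are strict orders. Löb's axiom is true in it, and this suffices for the selection to terminate.

Thus one selection theorem, proved in Section 2, serves all three logics. The auxiliary relation, König's lemma, the recursive construction of moments, the approximate morphisms and the quotients all disappear. We also obtain a size bound (Corollary 7), which [7] does not give.

The other ingredients are known. Selection by maximal points is due to Fine [10]; for weakly transitive and more general unimodal versions see [2, 5, 11]. Arranging a model in time layers, the equivalence (1) below, and the unravelling all appear in [7]. There the unravelling is used only for K4C, after the finite model property has been proved. Doubling reflexive points is a standard device [6].

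We prove everything we use except textbook facts about Kripke semantics and canonical models [3]. In particular, we do not assume the finite model property of wK4, K4 or GL.

## 2. Selection

Say that a model *has maximal points* if the following holds for every formula $\psi$:

> If $x\models\psi$, then there is $y\ge x$ such that $y\models\psi$ and no $z>y$ satisfies $\psi$.

**Theorem 2.** *If $\varphi$ is satisfied in a model $M$ that has maximal points, then $\varphi$ is satisfied in a finite model $N$. If $M$ is transitive or strict, then so is $N$.*

*Proof.* Let $(W,R,f)$ be the frame of $M$. Let $\Sigma$ be the set of formulas $\psi$ such that $\Diamond\psi$ is a subformula of $\varphi$. Call $X\subseteq W$ *witnessed* if, whenever $z\in X$, $\psi\in\Sigma$ and $z\models\Diamond\psi$, there is $y\in X$ with $zRy$ and $y\models\psi$. Any union of witnessed sets is witnessed.

**Step 1: every point $x$ lies in a finite witnessed set.** We use induction on the size of

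$$S(x)=\{\psi\in\Sigma:\ y\models\psi\text{ for some }y>x\}.$$

Since $M$ has maximal points, for each $\psi\in S(x)$ there is $y_\psi>x$ with $y_\psi\models\psi$ and $\psi\notin S(y_\psi)$. Then $S(y_\psi)\subsetneq S(x)$, so $y_\psi$ lies in a finite witnessed set $Y_\psi$.

Let $C=\{y:x\le y\le x\}$ be the cluster of $x$. Form $D\subseteq C$ by taking $x$ and, for each $\psi\in\Sigma$, two points of $C$ that satisfy $\psi$ (all such points, if there are fewer than two). We claim that

$$X=D\cup\bigcup_{\psi\in S(x)}Y_\psi$$

is witnessed. Only points $z\in D$ need checking. Suppose that $zRw$ and $w\models\psi$, where $\psi\in\Sigma$. Then $x\le w$, so there are three cases.

- If $x<w$, then $\psi\in S(x)$ and $z<y_\psi$. Hence $zRy_\psi$.
- If $w\in D$, then $w$ itself is a witness in $X$.
- If $w\in C\setminus D$, then $D$ contains two points satisfying $\psi$. One of them, $y$, differs from $z$. Since $z\le y$, we have $zRy$.

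**Step 2: take one such set for each time step.** Let $x_0\models\varphi$, and let $n$ be the depth of $\varphi$. By Step 1, every finite set lies in a finite witnessed set. So we can choose finite witnessed sets $X_0,\dots,X_n$ with

$$x_0\in X_0,\qquad f[X_i]\subseteq X_{i+1}\quad(i<n).$$

The points of $N$ are the pairs $(x,i)$ with $i\le n$ and $x\in X_i$. A variable holds at $(x,i)$ iff it holds at $x$. Put

$$(x,i)\,R_N\,(y,j)\iff i=j\text{ and }xRy,\qquad 
f_N(x,i)=\begin{cases}(f(x),i+1)&\text{if }i<n,\\ (x,n)&\text{if }i=n.\end{cases}$$

Then $(x,i)\le_N(y,j)$ iff $i=j$ and $x\le y$. Hence $\le_N$ is transitive and $f_N$ preserves it. Transitivity and irreflexivity pass from $R$ to $R_N$.

For every subformula $\psi$ of $\varphi$ of depth at most $n-i$, and every $x\in X_i$, we have

$$N,(x,i)\models\psi\iff M,x\models\psi.$$

This follows by induction on $\psi$. Variables and Boolean connectives are immediate. The case $\Diamond\chi$ holds because $X_i$ is witnessed and carries the restriction of $R$. In the case ${\bigcirc}\chi$ we have $i<n$, and the induction hypothesis applies to $\chi$ at $(f(x),i+1)$. In particular, $N,(x_0,0)\models\varphi$. ∎

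## 3. The canonical model

Let $\Lambda$ be wK4, K4 or GL. The canonical model of $\Lambda\mathbf C$ has the maximal consistent sets as its points. A variable holds at $x$ iff it belongs to $x$, and

$$xRy\iff\{\psi:\Box\psi\in x\}\subseteq y,\qquad f(x)=\{\psi:{\bigcirc}\psi\in x\}.$$

By (Next) and necessitation for $\bigcirc$, the set $f(x)$ is maximal consistent. We use three textbook facts [3, Ch. 4]:

- every consistent set extends to a point;
- $x\models\psi$ iff $\psi\in x$;
- $R$ is transitive if the logic contains 4.

**Lemma 3.** *In the canonical model, $\le$ is transitive and $f$ preserves it. Moreover, the model has maximal points.*

*Proof.* Let $B(x)$ be the set of formulas in $x$ of the form $\boxdot\chi$. We first show that

$$x\le y\iff B(x)\subseteq B(y). \tag{1}$$

The forward direction holds because w4 gives $\vdash\boxdot\chi\to\Box{\boxdot}\chi$. Conversely, suppose that $B(x)\subseteq B(y)$ and $x\ne y$. Pick $\theta\in x\setminus y$. If $\Box\chi\in x$, then $\boxdot(\chi\vee\theta)$ belongs to $x$, hence to $y$, and so $\chi\in y$. Thus $xRy$.

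By (1), $\le$ is transitive. From $\vdash\boxdot\chi\to\Box{\boxdot}\chi$ and the instance of (C) for $\boxdot\chi$, we get

$$\vdash{\bigcirc}{\boxdot}\chi\to\Box{\bigcirc}{\boxdot}\chi.$$

So $xRy$ implies $B(f(x))\subseteq B(f(y))$, and $f$ preserves $\le$.

Finally, let $\psi\in x$. By Zorn's lemma, there is a maximal set $\Gamma\supseteq B(x)$ of formulas of the form $\boxdot\chi$ such that $\Gamma\cup\{\psi\}$ is consistent. Extend $\Gamma\cup\{\psi\}$ to a point $y$. Then $x\le y$ by (1). If $y\le z$ and $\psi\in z$, then $\Gamma\subseteq B(y)\subseteq B(z)$, and maximality of $\Gamma$ makes these three sets equal. Hence $z\le y$. ∎

## 4. Removing reflexive points

A *cover* of a model $M$ is a model $M'$ with a surjection $\pi\colon W'\to W$ such that, for all $s\in W'$,

- $s$ and $\pi(s)$ satisfy the same variables;
- $\pi(f'(s))=f(\pi(s))$;
- $\pi$ maps the set of $R'$-successors of $s$ onto the set of $R$-successors of $\pi(s)$.

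In other words, $\pi$ is a surjective p-morphism. By induction on formulas, $s$ and $\pi(s)$ satisfy the same formulas. In both constructions below, the valuation is pulled back along $\pi$.

**Lemma 4** (unravelling). *Every transitive model has a strict cover.*

*Proof.* Let $W'$ consist of all nonempty finite paths $s=(x_0,\dots,x_k)$ with $x_0Rx_1R\cdots Rx_k$, and put $\pi(s)=x_k$. Let $sR't$ mean that $s$ is a proper initial segment of $t$. This relation is transitive and irreflexive. Since $R$ is transitive, $sR't$ implies $\pi(s)R\pi(t)$. Every successor of $\pi(s)$ is reached by appending it to $s$.

Obtain $f'(s)$ from $(f(x_0),\dots,f(x_k))$ by deleting each entry that equals its predecessor. Consecutive entries of the result are distinct and related by $\le$, hence by $R$. So $f'(s)$ is a path, and it ends in $f(x_k)$. If $s$ is an initial segment of $t$, then $f'(s)$ is an initial segment of $f'(t)$, possibly the whole of it. Thus $f'$ preserves $\le'$. ∎

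**Lemma 5** (doubling). *Every finite model has a finite irreflexive cover.*

*Proof.* Let $W'=\{(x,0):x\in W\}\cup\{(x,1):xRx\}$. Put $\pi(x,i)=x$ and $f'(x,i)=(f(x),0)$. Let $sR't$ iff $s\ne t$ and $\pi(s)R\pi(t)$.

Only reflexive points are doubled, so $s\le' t$ iff $\pi(s)\le\pi(t)$. Hence $\le'$ is transitive and $f'$ preserves it. If $xRy$, then $(x,i)$ has a successor over $y$: take $(y,0)$ if $y\neq x$, and $(x,1-i)$ if $y=x$. ∎

## 5. Proof of Theorem 1

**Completeness for finite frames.** Let $\varphi$ be consistent, so that it is satisfied in the canonical model. For wK4C and K4C, apply Lemma 3 and Theorem 2.

For GLC, the canonical model is transitive, so it has a strict cover $M'$ by Lemma 4. The formula $\varphi$ is satisfied in $M'$, and every instance of L is true at every point of $M'$. It follows that $M'$ has maximal points. Indeed, let $s\models\psi$. Either $s\models\psi\wedge\neg\Diamond\psi$, or, by L, some successor of $s$ satisfies $\psi\wedge\neg\Diamond\psi$. Theorem 2 now gives a finite strict model of $\varphi$.

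**Topological completeness.** Give an irreflexive frame the Aleksandrov topology whose open sets are the upward closed sets for $\le$. The map $f$ is continuous because it preserves $\le$. The least neighbourhood of $x$, with $x$ removed, is $R(x)=\{y:xRy\}$. Thus $x\in dA$ iff $R(x)$ meets $A$, and the Kripke and topological semantics agree.

If the frame is strict, each $R(x)$ is open, so the space is $T_D$. If it is also finite, each nonempty subset has a maximal element. That element is isolated in the subset, so the space is scattered.

Now take the finite model of $\varphi$ found above.

- For wK4C, Lemma 5 gives a model on a finite space.
- For K4C, Lemma 4 gives a model on an Aleksandrov $T_D$ space.
- For GLC, it is already a model on a finite scattered space.

**Soundness.** This is routine, and we include it to be self-contained. The axioms of $\mathbf K$, (Next) and the rules are sound in both semantics. In a space, $\boxdot$ denotes interior. The same is true in any frame, for the topology of upward closed sets. So w4 follows from $\operatorname{int}A=\operatorname{int}\operatorname{int}A$, and (C) follows from $f^{-1}(\operatorname{int}A)\subseteq\operatorname{int}f^{-1}(A)$.

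Axiom 4 holds in transitive frames. In a $T_D$ space, a point $x\notin dA$ has an open neighbourhood $U$ such that $U\setminus\{x\}$ is open and misses $A$. This open set also misses $dA$, so $x\notin ddA$. Hence 4 holds there too.

Scattered spaces are $T_D$, because the only possible isolated point of the closure of $\{x\}$ is $x$. To verify L in a scattered space, let $x\in dA$ and let $U$ be an open neighbourhood of $x$. The nonempty set $U\cap A$ has an isolated point $y$. Then $y\in A\setminus dA$, and so $y\ne x$. Hence $x\in d(A\setminus dA)$. Finite strict frames are a special case, as shown above. ∎

This completes the proof of Theorem 1.

**Remark 6.** For GLC it matters that we unravel first. In the canonical model, Löb's axiom supplies irreflexive witnesses, but nothing forces their images under $f$ to be irreflexive. Unravelling a finite model with a reflexive point afterwards would make it infinite.

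**Corollary 7.** *Let $\varphi$ be consistent in one of the three logics. Suppose that it has depth $n$ and has $m$ subformulas of the form $\Diamond\psi$. Then $\varphi$ is satisfied on a frame of the corresponding class with at most*

$$(n+1)\bigl((2m+1)\,(m+1)!\bigr)^{n+1}$$

*points. In particular, all three logics are decidable in* coNEXPTIME.

*Proof.* In Step 1 of Theorem 2 we have $|D|\le2m+1$. By induction on $k=|S(x)|$,

$$|X|\le(2m+1)(1+k\cdot k!)\le(2m+1)\,(k+1)!.$$

Put $b=(2m+1)(m+1)!$. In Step 2 we can then take $|X_i|\le b^{i+1}$, which gives the bound. For a formula of length $\ell$, the bound is $2^{O(\ell^2\log\ell)}$. Consistency can therefore be decided by guessing a model of that size and checking it. ∎

## 6. Invertible systems

The paper [7] also proves a companion result for homeomorphisms. Its proof in [7, §8] is already short. We reproduce the argument, with no claim of novelty, so that all the completeness results of [7] are covered.

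Let $\Lambda\mathbf H$ be $\Lambda\mathbf C$ with (C) replaced by $\Box{\bigcirc}\psi\leftrightarrow{\bigcirc}\Box\psi$. As usual, we assume infinitely many variables.

A *derivative space* is a set $X$ with an operator $\rho$ on its subsets that preserves finite unions, including the empty one, and satisfies $\rho\rho A\subseteq A\cup\rho A$. The operator $\rho$ interprets $\Diamond$. This covers both topological spaces and weakly transitive relations. An *invertible system* on $X$ is given by a bijection $f\colon X\to X$ with $\rho f^{-1}=f^{-1}\rho$.

**Theorem 8** ([7]). *Let a normal logic $\Lambda$ be complete for a class $\Omega$ of derivative spaces that is closed under binary disjoint sums. Then $\Lambda\mathbf H$ is complete for the invertible systems on members of $\Omega$. It is sound for them if $\Lambda$ is sound for $\Omega$.*

*Proof.* Soundness is immediate. Let $\varphi$ be $\Lambda\mathbf H$-consistent, of depth $n$. Choose distinct variables $p^{(i)}$ for each $p$ in $\varphi$ and each $i\le n$. For subformulas $\psi$ of depth at most $n-i$, define $\psi^{(i)}$ by letting $(\cdot)^{(i)}$ commute with $\neg,\wedge,\Diamond$ and putting $({\bigcirc}\chi)^{(i)}=\chi^{(i+1)}$.

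In $\Lambda\mathbf H$, the operator $\bigcirc$ provably commutes with $\neg,\wedge,\Diamond$. So substituting ${\bigcirc}^ip$ for each $p^{(i)}$ turns $\varphi^{(0)}$ into a formula equivalent to $\varphi$. Hence $\varphi^{(0)}$ is $\Lambda$-consistent, and it is satisfied on some $X\in\Omega$.

On the sum $X\times\{0,\dots,n\}$, let $f(x,i)=(x,\,i+1\bmod(n+1))$. This is an invertible system. Let $p$ hold at $(x,i)$ iff $p^{(i)}$ holds at $x$. By induction, $(x,i)\models\psi$ iff $x\models\psi^{(i)}$, whenever $\psi^{(i)}$ is defined. So $\varphi$ is satisfied. ∎

Erasing $\bigcirc$ turns a $\Lambda\mathbf C$-derivation into a $\Lambda$-derivation. Theorem 1 therefore shows that wK4, K4 and GL are sound and complete for the relations and spaces underlying the classes in its table. These classes are closed under binary disjoint sums. By Theorem 8, wK4H, K4H and GLH are sound and complete for the invertible members of the corresponding classes.

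The logics in this paper are the derivative counterparts of the logic S4C of Artemov, Davoren and Nerode [1]. Since Theorem 2 also preserves reflexivity, Sections 2 and 3 reprove their finite model property for S4C as well.
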